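# Partially Observable Concurrent Kleene Algebra: Completeness for Guarded Pomsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partially observable concurrent Kleene algebra (POCKA) is known to be complete for a model with arbitrary interference, when there are finitely many variables and values. We remove this finiteness assumption. We then extend the axioms so that they are complete for contextual equivalence with respect to guarded pomsets, which model actual executions. The extension consists of three equational laws and an expansion rule. Over a finite signature, finitely many equation schemes can replace the rule exactly when there is a single variable. Finally, equivalence is EXPSPACE-complete in the original model, in context, and in isolation.

## 1 Introduction

Kleene algebra axiomatises the regular languages [11], and its extensions are used to prove programs equivalent. Concurrent Kleene algebra (CKA) [7] adds parallel composition and is complete for languages of pomsets [10, 12]. Kappé et al. [9] added observations, which guard conditionals and loops. Wagemaker et al. [17] then introduced POCKA, in which programs assign to variables and observe partial states of the memory.

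The main theorem of [17] says that POCKA is sound and complete for a semantics in which the memory may change at any moment. It assumes finitely many variables and values, and the case of infinitely many values is left open there. Actual executions are described separately, by the *guarded* pomsets in this semantics, which we call *runs*.

The completeness theorem does not extend to runs. Let $a=(x\leftarrow0)$ and $b=(y\leftarrow0)$, and let $D_{\{x,y\}}$ observe that $x$ and $y$ both have a value. POCKA proves neither of
$$a\approx a\cdot(x=0),\qquad a\parallel b\approx a\cdot b+b\cdot a+(a\parallel b)\cdot D_{\{x,y\}}.$$
Yet exchanging the two sides, inside any program, leaves its runs unchanged.

Equality of runs is not preserved by parallel composition. The most that an equational theory can capture is therefore *contextual equivalence*: equality of runs in every context. We axiomatise this relation by adding to POCKA a unit law, two laws for assignments, and a rule that expands parallel composition (Section 3). We prove completeness first for finite signatures (Section 4), by showing that programs have a normal form and that a context can detect each pomset of a normal form. These contexts need no fresh variables or values.

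We then extend both this theorem and the theorem of [17] to arbitrary sets of variables and values (Section 5). The expansion rule cannot be replaced by finitely many equations once there are two variables (Section 6). We close by determining the complexity of the equivalences involved (Section 7).

## 2 Preliminaries

**Pomsets.** All pomsets are finite and series-parallel, or equivalently $\mathsf N$-free [6]. This class is closed under taking induced subpomsets and under substituting pomsets for nodes. Every pomset is a sequential product of single nodes and *disconnected* pomsets, that is, parallel compositions of two non-empty pomsets. We write $U\sqsubseteq V$ if there is a monotone, label-preserving bijection from $V$ to $U$. A *pomset context* $C$ has one hole, and $C[U]$ is the result of filling it with $U$. The *width* of a pomset is the largest size of an antichain.

**States and observations.** A *signature* consists of non-empty sets $\mathrm{Var}$ and $\mathrm{Val}$. The *actions* are $v\leftarrow n$ and $v\leftarrow w$, for $v,w\in\mathrm{Var}$ and $n\in\mathrm{Val}$. A *state* is a partial function from $\mathrm{Var}$ to $\mathrm{Val}$, and $\alpha\subseteq\beta$ means that $\beta$ extends $\alpha$.

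*Observations* are built from the atoms $v=n$ using $\bot,\top,\vee,\wedge$ and the pseudocomplement $\overline p$. We have $\alpha\models(v=n)$ iff $\alpha(v)=n$, and $\alpha\models\overline p$ iff no extension of $\alpha$ satisfies $p$. The other connectives have their usual meaning. Satisfaction is preserved under extension. We identify a finite state $\alpha$ with the observation $\bigwedge_{\alpha(v)=n}v=n$.

**POCKA.** *Terms* are built from *letters* (actions and observations) using $0,1,+,\cdot,\parallel$ and $^*$. We write $[\![e]\!]$ for the pomset language of $e$ with the letters uninterpreted. The width $\mathrm{wd}(e)$ is $1$ for letters and constants, is additive for $\parallel$, and is the maximum over the operands otherwise. It bounds the width of the pomsets in $[\![e]\!]$.

An *instance* of a pomset is obtained by replacing each observation with a state that satisfies it. Let $\mathrm{pad}(e)$ be $e$ with each letter $c$ replaced by $\top^*\cdot c\cdot\top^*$. The *POCKA-semantics* $\mathcal P(e)$ is the least language that contains the instances of $[\![\mathrm{pad}(e)]\!]$, is downward closed under $\sqsubseteq$, and contains $C[\alpha]$ whenever it contains $C[\alpha\cdot\alpha]$.

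We write $e\leqq f$ for $e+f\equiv f$. For finite $\mathrm{Val}$, the congruence $\equiv$ is generated by the following axioms [17]:

- those of CKA, including the exchange law $(e\parallel f)\cdot(g\parallel h)\leqq(e\cdot g)\parallel(f\cdot h)$;
- those of pseudocomplemented distributive lattices, for observations;
- $p\wedge q\leqq p\cdot q$, $\ p\vee q\equiv p+q$, $\ \bot\equiv0$, and $\top\cdot c+c\cdot\top\leqq c$ for letters $c$;
- (O1) $(v=n)\wedge(v=m)\equiv\bot$ for $n\ne m$;
- (O2) $\overline{v=n}\leqq\bigvee_{m\ne n}v=m$;
- (O3) $\overline{\bigwedge_i v_i=n_i}\leqq\bigvee_i\overline{v_i=n_i}$ for distinct $v_i$.

**Theorem 2.1** (Wagemaker et al. [17]). *Over a finite signature, $e\equiv f$ if and only if $\mathcal P(e)=\mathcal P(f)$.*

**Guarded pomsets.** Write $\alpha[a]$ for the state obtained by executing the action $a$ in $\alpha$. It exists unless $a$ is $v\leftarrow w$ and $w\notin\mathrm{dom}(\alpha)$.

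**Definition 2.2** ([17], after [8]). The set $\mathcal G$ of *guarded pomsets* is the least set that contains every state and every pomset $\alpha\cdot a\cdot\alpha[a]$, and is closed under
$$(U\cdot\alpha)\diamond(\alpha\cdot V)=U\cdot\alpha\cdot V,$$
$$(\alpha\cdot U\cdot\beta)\otimes(\gamma\cdot V\cdot\delta)=(\alpha\cup\gamma)\cdot(U\parallel V)\cdot(\beta\cup\delta).$$
The second operation applies when both unions are partial functions.

**Splitting.** Following [10], the set $\nabla(e)$ lists the ways of interrupting $e$. Put $\nabla(0)=\emptyset$, $\nabla(1)=\{(1,1)\}$, $\nabla(c)=\{(1,c),(c,1)\}$, $\nabla(e+f)=\nabla(e)\cup\nabla(f)$, and
$$\begin{aligned}
\nabla(e\cdot f)&=\{(l,r\cdot f):(l,r)\in\nabla(e)\}\cup\{(e\cdot l,r):(l,r)\in\nabla(f)\},\\
\nabla(e\parallel f)&=\{(l\parallel l',r\parallel r'):(l,r)\in\nabla(e),\ (l',r')\in\nabla(f)\},\\
\nabla(e^*)&=\{(1,1)\}\cup\{(e^*\cdot l,r\cdot e^*):(l,r)\in\nabla(e)\}.
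\end{aligned}$$
Let $\mathrm{Rem}(e)$ be the least set that contains $e$, and contains $r$ whenever it contains $g$ and $(l,r)\in\nabla(g)$.

**Lemma 2.3** (cf. [10]). *The set $\mathrm{Rem}(e)$ is finite. If $(l,r)\in\nabla(e)$, then $l\cdot r\leqq e$, and $l,r$ have no new letters and no greater width than $e$. If $U\in[\![e]\!]$ is partitioned into a down-set $U_1$ and its complement $U_2$, then $U_1\in[\![l]\!]$ and $U_2\in[\![r]\!]$ for some $(l,r)\in\nabla(e)$.*

Proofs that are not given in the text appear in the appendices.

## 3 Guarded POCKA

### 3.1 Semantics

**Definition 3.1.** The *runs* of $e$ are the pomsets in $\mathcal G(e)=\mathcal P(\top\cdot e)\cap\mathcal G$. We write $e\lesssim f$ if $\mathcal G(K[e])\subseteq\mathcal G(K[f])$ for every term $K$ with a hole for a term. *Contextual equivalence* $\approx$ is $\lesssim$ in both directions.

The prefix $\top$ gives the program $1$ its one-state runs, as in Kleene algebra with tests. When $1\notin[\![e]\!]$, the set $\mathcal G(e)$ is just $\mathcal P(e)\cap\mathcal G$ (see Appendix A).

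We will describe runs by maps between pomsets. A *test node* is a node labelled by an observation or a state. We say that $\beta$ satisfies a state $\alpha$ if $\alpha\subseteq\beta$.

**Definition 3.2.** Let $W$ be labelled by actions and states. A *morphism* $V\to W$ is a monotone partial map such that:

- it restricts to a label-preserving bijection between the action nodes;
- each test node is either sent to a state node that satisfies its label, or is left unmapped;
- the label of each unmapped node is satisfied by the empty state $\emptyset$.

We put $\mathcal H(e)=\{W: V\to W\text{ for some }V\in[\![e]\!]\}$.

Morphisms compose and are compatible with $\cdot$ and $\parallel$. We write $U\simeq V$ if there are morphisms in both directions. The *variables* of a node are those occurring in its label; for a state, they form its domain.

**Lemma 3.3.** *Let $W$ be guarded.*

(a) *Its least and greatest nodes exist and are states. Each action node $u$ has a greatest strict lower bound $u^-$ and a least strict upper bound $u^+$, both of them states. Every state node except the least is of the form $u^+$.*

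(b) *If $u$ is labelled $v\leftarrow n$, then $u^+(v)=n$. If $u$ is labelled $v\leftarrow w$, then $u^-(w)$, $u^+(w)$ and $u^+(v)$ are defined and equal.*

(c) *Every non-empty set $S$ of nodes has a least upper bound. If $S$ is disconnected, this bound is a state that defines all variables of the nodes in $S$.*

**Lemma 3.4.** (a) *$W\in\mathcal P(e)$ if and only if there is a total surjective morphism to $W$ from a member of $[\![\mathrm{pad}(e)]\!]$.* (b) *$\mathcal G(e)=\mathcal H(e)\cap\mathcal G$.*

### 3.2 Axiomatisation

For a finite non-empty $N\subseteq\mathrm{Val}$, abbreviate $\bigwedge_{n\in N}\overline{v=n}$ by $v\notin N$. When $\mathrm{Val}$ is infinite, we define $\equiv$ by replacing (O2) and (O3) with

- (I1) $\overline{v=n}\leqq(v=m)\vee\overline{v=m}$;
- (I2) $\overline{v\notin N}\leqq\bigvee_{n\in N}v=n$;
- (I3) $\overline{p\wedge q}\leqq\overline p\vee\overline q$, if $p$ and $q$ share no variable.

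These laws hold in every state. For (I1), $\overline{v=n}$ forces $v$ to be defined. For (I2), a state that does not map $v$ into $N$ has an extension satisfying $v\notin N$. For (I3), satisfaction of an observation depends only on its own variables, so extensions satisfying $p$ and $q$ can be combined.

Fix $n_0\in\mathrm{Val}$. For a finite $X\subseteq\mathrm{Var}$, the observation $D_X=\bigwedge_{v\in X}\bigl((v=n_0)\vee\overline{v=n_0}\bigr)$ holds exactly when $X$ is contained in the domain.

A term is *plain* if each of its observations is a non-empty conjunction of literals $v=n$ and $\overline{v=n}$. A state satisfying such a conjunction defines all of its variables.

For plain $l$, we need a term $l^X$ that denotes the pomsets of $[\![l]\!]$ whose set of variables is exactly $X$. Replace by $0$ each letter with a variable outside $X$. Then apply, for each $x\in X$, the operator $\partial_x$ defined as follows. It keeps a letter that mentions $x$, sends other letters and constants to $0$, distributes over $+$, and satisfies
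$$\partial_x(e\circ f)=\partial_xe\circ f+e\circ\partial_xf\quad(\circ\in\{\cdot,\parallel\}),\qquad\partial_x(e^*)=e^*\cdot\partial_xe\cdot e^*.$$
The term $l^X$ mentions only variables in $X$, and $\mathrm{wd}(l^X)\le\mathrm{wd}(l)$. Now define
$$l\odot l'=\sum_{X,Y}(l^X\parallel l'^Y)\cdot D_{X,Y}.$$
Here $X$ and $Y$ range over the sets of variables of $l$ and $l'$. The factor $D_{X,Y}$ is $D_{X\cup Y}$ if both sets are non-empty, and $1$ otherwise.

**Definition 3.5.** The congruence $\equiv_{\mathsf G}$ is generated by the axioms of $\equiv$, the laws

- (U) $\top\equiv1$,
- (A1) $(v\leftarrow n)\equiv(v\leftarrow n)\cdot(v=n)$,
- (A2) $(v\leftarrow w)\equiv\sum_{n\in N}(w=n)\cdot(v\leftarrow w)\cdot(v=n\wedge w=n)+(w\notin N)\cdot(v\leftarrow w)\cdot(v\notin N\wedge w\notin N)$,

and the following *join rule*.

- (J) Let $e,f$ be plain, and let $z_{g,h}$ be terms indexed by $g\in\mathrm{Rem}(e)$ and $h\in\mathrm{Rem}(f)$. Infer $e\parallel f\leqq z_{e,f}$ from the premises
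$$\begin{aligned}1&\leqq z_{g,h}&&\text{whenever }1\in[\![g]\!]\cap[\![h]\!],\\(l\odot l')\cdot z_{r,r'}&\leqq z_{g,h}&&\text{whenever }(l,r)\in\nabla(g)\text{ and }(l',r')\in\nabla(h).\end{aligned}$$

Each instance of (J) has finitely many premises. The rule says that a parallel composition proceeds in rounds. If both threads take part in a round, the round ends in a state that defines every variable used in it.

**Theorem 3.6** (Soundness). *Over any signature, $e\leqq_{\mathsf G}f$ implies $e\lesssim f$.*

*Proof.* For languages $L$ and $L'$, write $L\preceq L'$ if the following holds: whenever $U\in L$, $W$ is guarded and $C[U]\to W$, there is $V\in L'$ with $C[V]\to W$. This preorder contains inclusion and is preserved by $\cdot$, by $\parallel$ and by arbitrary unions. It is therefore preserved by $^*$ and validates both star induction rules. By Lemma 3.4, $[\![e]\!]\preceq[\![f]\!]$ implies $e\lesssim f$. It remains to check the other axioms for $\preceq$.

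On observations, $\preceq$ is entailment, as one sees by taking $W$ to be a single state. This covers the lattice and observation axioms. For exchange, the interface axioms and (U), a morphism from one side in context directly gives one from the other side. In the case of $p\wedge q\leqq p\cdot q$, both nodes go where $p\wedge q$ went. For (A1) and (A2), send the added observations to $u^-$ and $u^+$, using Lemma 3.3(a,b).

Suppose that the premises of (J) hold for $\preceq$. Let $\varphi:C[U\parallel U']\to W$, where $U\in[\![e]\!]$, $U'\in[\![f]\!]$ and $W$ is guarded. As $e$ and $f$ are plain, $\varphi$ is defined on all of $U\parallel U'$. Order these nodes by their images, breaking ties along a linear extension of $U\parallel U'$. The result is a series-parallel pomset $B\sqsubseteq U\parallel U'$.

Write $B=B_1\cdots B_m$, with each $B_i$ a single node or disconnected. Let $U_i$ and $U_i'$ be the restrictions of $U$ and $U'$ to $B_i$, and let $X_i$ and $Y_i$ be their sets of variables. Repeated use of Lemma 2.3 gives $g_0=e$ and $(l_i,g_i)\in\nabla(g_{i-1})$, with $U_i\in[\![l_i]\!]$ and $1\in[\![g_m]\!]$. We obtain $h_i$ and $l'_i$ from $f$ in the same way.

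Put $Z_i=(U_i\parallel U'_i)\cdot D_{X_i,Y_i}\in[\![l_i\odot l_i']\!]$. If $X_i$ and $Y_i$ are non-empty, then $B_i$ has at least two nodes, so $\varphi(B_i)$ is disconnected. By Lemma 3.3(c), its least upper bound satisfies $D_{X_i\cup Y_i}$. Send the new node to this bound. The extended map is monotone, because everything after $B_i$ is sent to an upper bound of $\varphi(B_i)$. Hence $C[Z_1\cdots Z_m]\to W$.

Finally, the premises give $\{Z_{i+1}\cdots Z_m\}\preceq[\![z_{g_i,h_i}]\!]$ by downward induction on $i$. The case $i=0$ finishes the proof. ∎

## 4 Completeness

The proof has three steps. We first use Theorem 2.1 to derive every inclusion $\mathcal H(e)\subseteq\mathcal H(f)$. Next, we rewrite each term so that its pomsets have the following shape. Lastly, we show that contexts detect pomsets of this shape.

**Definition 4.1.** A pomset is *tidy* if it is a sequential product, possibly empty, of factors of the following forms:

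1. a non-empty finite state;
2. $(v\leftarrow n)\cdot\{v\mapsto n\}$, or $\{w\mapsto n\}\cdot(v\leftarrow w)\cdot\{v\mapsto n,w\mapsto n\}$;
3. $(T\parallel T')\cdot\delta$, where $T,T'$ are tidy and $\delta$ is a non-empty finite state that defines all their variables.

Each factor ends in a state whose domain is the set of variables of that factor.

Let $f^{[k]}$ be obtained from $f$ by replacing each observation true in $\emptyset$ with $1$, and putting the result in parallel with $k$ copies of $\top^*$.

**Lemma 4.2.** *If $W$ has width at most $k$, then $W\in\mathcal H(f)$ if and only if $W\in\mathcal P(f^{[k]})$. Over a finite signature, $\mathcal H(e)\subseteq\mathcal H(f)$ implies that $e\leqq f$ is derivable from POCKA and* (U).

*Proof.* Lemma 3.4(a) gives $\mathcal P(f^{[k]})\subseteq\mathcal H(f^{[k]})=\mathcal H(f)$. Conversely, let $V\to W$ with $V\in[\![f]\!]$. After deleting from $V$ the observations true in $\emptyset$, the morphism is total. The nodes of $W$ outside its image are states, and by Dilworth's theorem they are covered by $k$ chains. Mapping the $k$ copies of $\top^*$ onto these chains shows that $W\in\mathcal P(f^{[k]})$.

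For the second claim, take $k=\mathrm{wd}(e)$. Members of $\mathcal P(e)$ have width at most $k$ and lie in $\mathcal H(e)$, so $\mathcal P(e)\subseteq\mathcal P(f^{[k]})$. Theorem 2.1 gives $e\leqq f^{[k]}$. An observation true in $\emptyset$ is provably $\top$, so (U) gives $f^{[k]}\equiv f$. ∎

A *state term* is a term whose observations are non-empty finite states. It is *tidy* if it denotes only tidy pomsets.

**Lemma 4.3** (Normal form). *Over a finite signature, every term $e$ is $\equiv_{\mathsf G}$-equal to a tidy state term of width at most $\mathrm{wd}(e)$.*

*Proof.* By Theorem 2.1, each observation equals the sum of the states that satisfy it, and by (U) the empty state equals $1$. So it suffices to treat state terms. For these we also show that no new variables are introduced. We use induction on width, and within that on size.

States and constants are tidy. Actions are handled by (A1), and by (A2) with $N=\mathrm{Val}$, whose last summand is then $0$. Tidy terms are closed under $+$, $\cdot$ and $^*$.

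Consider $e\parallel f$. Each $l^X$ and $l'^Y$ in the premises of (J) has width below $\mathrm{wd}(e\parallel f)$. By induction it equals a tidy term with variables in $X$, respectively $Y$. Substitute these terms, and replace $D_{X\cup Y}$ by the sum of the states with domain $X\cup Y$. This turns $l\odot l'$ into an equal tidy term. Note here that if $X$ is empty, then the term for $l^X$ denotes a subset of $\{1\}$, and likewise for $Y$.

The premises of (J) now form a finite linear system $\mathbf b+M\mathbf z\leqq\mathbf z$ with tidy coefficients. In any Kleene algebra, such a system has the least solution $\mathbf z=M^*\mathbf b$, whose entries are regular expressions in the coefficients [11]. These entries are tidy, and satisfy the bounds on width and variables. Rule (J) gives $e\parallel f\leqq_{\mathsf G}z_{e,f}$.

For the converse, (U) gives $D_X\leqq_{\mathsf G}1$, so $l\odot l'\leqq_{\mathsf G}l\parallel l'$. For $(l,r)\in\nabla(g)$ and $(l',r')\in\nabla(h)$, exchange and Lemma 2.3 then give
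$$(l\odot l')\cdot(r\parallel r')\leqq_{\mathsf G}(l\cdot r)\parallel(l'\cdot r')\leqq g\parallel h.$$
Thus the terms $g\parallel h$ also solve the system, and $z_{e,f}\leqq_{\mathsf G}e\parallel f$. ∎

To detect a tidy pomset, we run it beside an environment that produces its states. The environment may have to use the same actions as the program under test. We keep the two apart by arranging that the actions of the environment are exactly those on longest chains.

**Lemma 4.4** (Definability). *Over any signature, let $T$ be tidy, and let $\delta$ be a non-empty finite state that defines all variables of $T$. There are a pomset $E$ of actions and a guarded pomset $W$ such that $T\parallel E\to W$, and such that $V\parallel E\to W$ implies $V\to T\cdot\delta$ for every $V$.*

*Proof.* We consider guarded pomsets in which each action is marked *own* or *foreign*. Such a pomset is *$m$-rigid* if:

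- it has a foreign action, and each foreign action lies on a chain of $m$ foreign actions;
- every chain of actions has at most $m$ nodes, and fewer than $m$ if it contains an own action.

If $A$ is $m$-rigid and $B$ is $m'$-rigid, then $A\diamond B$ is $(m+m')$-rigid. If $m=m'$, then $A\otimes B$ is $m$-rigid.

Let $A^\circ$ be $A$ with its foreign actions deleted. If $A\otimes B$ runs from $\alpha$ to $\beta$, then
$$(A\diamond B)^\circ\simeq A^\circ\cdot B^\circ,\qquad(A\otimes B)^\circ\simeq\alpha\cdot(A^\circ\parallel B^\circ)\cdot\beta.\tag{1}$$
In each case one morphism is an inclusion, and the other merges end nodes.

Let $\beta$ be finite and non-empty, with $\mathrm{dom}(\alpha)\subseteq\mathrm{dom}(\beta)$. Let $I$ be the parallel composition of the actions $v\leftarrow\beta(v)$ for $v\in\mathrm{dom}(\beta)$, all foreign. Then $\alpha\cdot I\cdot\beta$ is guarded, being a $\otimes$-product with one operand per variable. Hence
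$$S_m(\alpha,\beta)=\alpha\cdot(I\cdot\beta)^m$$
is $m$-rigid, and $S_m(\alpha,\beta)^\circ\simeq\alpha\cdot\beta$.

By induction on $T$, we construct for all $\delta$ as in the statement, and all large $m$, an $m$-rigid pomset $W_m(T,\delta)$ from $\emptyset$ to $\delta$ such that $W_m(T,\delta)^\circ\simeq T\cdot\delta$. For the empty pomset, take $S_m(\emptyset,\delta)$.

Otherwise $T=F\cdot T'$, where the factor $F$ ends in a state $\gamma$. We first construct a rigid $A$ from $\emptyset$ to $\gamma$ with $A^\circ\simeq F$.

1. If $F=\gamma$, take $S_1(\emptyset,\gamma)$.
2. If $F$ is of the second form, with action $a$, let $\alpha$ be $\emptyset$ or $\{w\mapsto n\}$ as appropriate. Then $\alpha[a]=\gamma=\gamma[a]$. Take
$$(\alpha\cdot a\cdot\gamma)\otimes(\alpha\cdot a\cdot\gamma\cdot a\cdot\gamma),$$
where the action on the left is own and those on the right are foreign. This pomset is $2$-rigid. Deleting its foreign actions leaves $\alpha\cdot(a\parallel\gamma)\cdot\gamma\simeq F$. If $\alpha\neq\emptyset$, prefix it with $S_1(\emptyset,\alpha)$ using $\diamond$.
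3. If $F=(T_1\parallel T_2)\cdot\gamma$, take $W_j(T_1,\gamma)\otimes W_j(T_2,\gamma)$ for a large $j$. By (1), deleting its foreign actions gives $F$ up to $\simeq$.

If $A$ is $i$-rigid, put
$$W_{i+j}(T,\delta)=A\diamond\bigl(S_j(\gamma,\delta)\otimes W_j(T',\delta)\bigr).$$
By (1), deleting the foreign actions gives, up to $\simeq$,
$$F\cdot\gamma\cdot\bigl((\gamma\cdot\delta)\parallel(T'\cdot\delta)\bigr)\cdot\delta\simeq F\cdot T'\cdot\delta.$$
This completes the construction.

Let $W=W_m(T,\delta)$, and let $E$ be its induced subpomset of foreign actions. Since $T\to T\cdot\delta\to W^\circ$, we have $T\parallel E\to W$.

Now let $\varphi:V\parallel E\to W$. Each node of $E$ lies on a chain of $m$ actions, and therefore so does its image. By rigidity, the image is foreign. As $\varphi$ is injective on actions, it maps $E$ onto the foreign actions. It thus restricts to a morphism $V\to W^\circ$, and $W^\circ\to T\cdot\delta$. ∎

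Fix an action $b=(v\leftarrow n)$.

**Theorem 4.5** (Completeness). *Over a finite signature, the following are equivalent.*

1. $e\leqq_{\mathsf G}f$.
2. $e\lesssim f$.
3. *$\mathcal G((e\cdot b)\parallel E)\subseteq\mathcal G((f\cdot b)\parallel E)$ for every pomset $E$ of actions.*
4. *Every tidy member of $\mathcal H(e)$ lies in $\mathcal H(f)$.*

*The implications* (1)⇒(2)⇒(3)⇒(4) *hold over every signature.*

*Proof.* The implication (1)⇒(2) is Theorem 3.6, and (2)⇒(3) is immediate.

Assume (3), and let $T\in\mathcal H(e)$ be tidy. Apply Lemma 4.4 to the tidy pomset $T\cdot b\cdot\{v\mapsto n\}$ and a suitable $\delta$. By Lemma 3.4, the resulting $W$ is a run of $(e\cdot b)\parallel E$, and hence of $(f\cdot b)\parallel E$. So for some $V\in[\![f]\!]$ there is a morphism
$$V\cdot b\to T\cdot b\cdot\{v\mapsto n\}\cdot\delta.$$
On each side the displayed $b$ is the greatest action, so one is sent to the other. The morphism therefore restricts to $V\to T$, which proves (4).

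Assume (4), and let $e'$ be a normal form of $e$ from Lemma 4.3. Each $T\in[\![e']\!]$ is tidy and lies in $\mathcal H(e')$. By (1)⇒(4), applied to $e'\leqq_{\mathsf G}e$, it lies in $\mathcal H(e)$, and hence in $\mathcal H(f)$. Composing morphisms gives $\mathcal H(e')\subseteq\mathcal H(f)$. Lemma 4.2 now gives $e\equiv_{\mathsf G}e'\leqq_{\mathsf G}f$. ∎

## 5 Infinite Signatures

Two terms can only distinguish finitely many classes of values. Given $e$ and $f$, choose a finite non-empty $X\subseteq\mathrm{Var}$ containing their variables. If $\mathrm{Val}$ is finite, their *window* is the signature $(X,\mathrm{Val})$. Otherwise, let $N$ consist of $n_0$ and the values in $e$ and $f$, choose $\star\in\mathrm{Val}\setminus N$, and take the window to be $(X,N\cup\{\star\})$.

Let $\rho$ restrict a state to $X$ and, if $\mathrm{Val}$ is infinite, replace all values outside $N$ by $\star$. It fixes the states of the window.

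**Lemma 5.1.** *Let $g$ be $e$ or $f$, and let $W$ be a pomset over actions and states whose actions occur in $e$ or $f$. Then $W\in\mathcal P(g)$ if and only if $\rho W\in\mathcal P(g)$ in the window. The same holds for $\mathcal H$. Moreover, $\mathcal G(e)\subseteq\mathcal G(f)$ holds if and only if it holds in the window.*

*Proof.* For every observation $p$ in $e$ or $f$, we have $\alpha\models p$ iff $\rho\alpha\models p$ in the window. This follows by induction on $p$. For the pseudocomplement, note that $\rho$ maps the extensions of $\alpha$ onto the extensions of $\rho\alpha$ in the window. Consequently, the morphisms into $W$ and into $\rho W$, from a member of $[\![g]\!]$ or $[\![\mathrm{pad}(g)]\!]$, are the same partial maps. With Lemma 3.4(a), this proves the claims about $\mathcal P$ and $\mathcal H$.

The map $\rho$ commutes with unions of compatible states and with updates by the actions of $e$. So it sends a counterexample to $\mathcal G(e)\subseteq\mathcal G(f)$ to a counterexample in the window. Conversely, a guarded pomset of the window is guarded in the full signature. ∎

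**Theorem 5.2.** *For arbitrary non-empty $\mathrm{Var}$ and $\mathrm{Val}$:*

(a) *$e\equiv f$ if and only if $\mathcal P(e)=\mathcal P(f)$;*

(b) *the four conditions of Theorem 4.5 are equivalent. In particular, $e\equiv_{\mathsf G}f$ if and only if $e\approx f$.*

*Proof.* For soundness in (a), closure under $\sqsubseteq$ and contraction commutes with unions and is compatible with $\cdot$ and $\parallel$. The closed languages thus form a model of CKA. The law $p\wedge q\leqq p\cdot q$ holds by contraction, and the other interface axioms hold by inspection. The observation axioms hold in every state.

Suppose that $\mathcal P(e)=\mathcal P(f)$, or that condition (4) holds. By Lemma 5.1, the same is true in the window. Theorem 2.1 or Theorem 4.5 gives a derivation there. If $\mathrm{Val}$ is finite, it is already a derivation in the full signature.

Otherwise, replace each atom $v=\star$ by $v\notin N$ throughout the derivation, leaving actions unchanged. This fixes $e$ and $f$. It preserves the CKA, lattice and interface axioms, and (U). We check the remaining axioms.

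- The new instances of (O1) follow from $p\wedge\overline p\equiv\bot$.
- For $n\in N$, axiom (O2) becomes $\overline{v=n}\leqq(v\notin N)\vee\bigvee_{m\in N\setminus\{n\}}v=m$. Take the meet of the instances of (I1) for $m\in N\setminus\{n\}$, and distribute. For $n=\star$, axiom (O2) becomes (I2).
- Axiom (O3) follows by iterating (I3).
- The new instance of (A1) follows from (A1) and $(v=\star)\leqq(v\notin N)\leqq_{\mathsf G}1$.
- Axiom (A2) was used only in the form $(v\leftarrow w)\equiv\sum_{n\in N\cup\{\star\}}(w=n)\cdot(v\leftarrow w)\cdot(v=n\wedge w=n)$. This becomes (A2) for $N$.
- Rule (J) was used only for state terms. The replacement maps these injectively to plain terms and preserves the variables of each letter. It therefore commutes with $\nabla$ and $\odot$, and yields instances of (J). ∎

It follows that $\equiv_{\mathsf G}$ is the largest congruence that is sound for runs.

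## 6 Finite Axiomatisability

In this section the signature is finite. An *equation scheme* is an equation that may contain metavariables standing for arbitrary terms. It is *valid* if all its instances are contextual equivalences. We ask whether finitely many valid schemes can do the work of (J).

**Theorem 6.1.** *POCKA together with finitely many valid equation schemes can axiomatise $\approx$ if and only if $|\mathrm{Var}|=1$. If $|\mathrm{Var}|\ge2$, even an infinite set of valid schemes fails to do so when the number of occurrences of actions per scheme is bounded.*

The second statement also covers schemes with metavariables for actions or observations.

*Proof for one variable.* Let $\mathrm{Var}=\{x\}$ and $D=D_{\{x\}}$. Replace (J) by
$$(e\cdot D)\parallel(f\cdot D)\leqq(e\parallel f)\cdot D.$$
This scheme is valid. Indeed, the least upper bound of the images of the two nodes $D$ is either one of these images or is given by Lemma 3.3(c), so it is a state defining $x$.

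Only the parallel case of Lemma 4.3 needs a new argument. Let $e$ and $f$ be tidy. Every pomset of $e^{\{x\}}$ ends in a non-empty state, so Lemma 4.2 gives $e^{\{x\}}\equiv e^{\{x\}}\cdot D$, and likewise for $f$. The new scheme then gives $e\parallel f\equiv e\odot f$, which is tidy once $D$ is expanded. ∎

Now let $x\ne y$ be variables. Suppose that a set of valid schemes is given, including the equational axioms of POCKA, each with fewer than $k$ occurrences of actions. Put $a=(x\leftarrow n_0)$, $b=(y\leftarrow n_0)$, $c=(x\leftarrow x)$, and
$$Q=\bigl(b\cdot(\underbrace{a\parallel\cdots\parallel a}_{k})\bigr)\parallel b.$$
Let $b_1$ be the first occurrence of $b$ and $b_2$ the second. We show that $Q$ cannot be proved equal to its normal form.

Write $\langle e\rangle$ for the set of instances of $[\![e]\!]$, and $\mathrm{act}(U)$ for the subpomset of actions of $U$. For $U$ over actions and states, there is a tidy $U^t$ with the same variables such that $U\to U^t$ and $\mathrm{act}(U^t)=\mathrm{act}(U)$. To obtain it, delete the empty states and insert the states required by Definition 4.1. Theorem 4.5 gives the following property:
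$$\text{if }e\lesssim f,\ U\in\langle e\rangle,\ U\to Z\text{ and }Z\text{ is tidy, then }V\to Z\text{ for some }V\in\langle f\rangle.\tag{2}$$

Call $U$ *clean* if no state that defines $y$ lies above a node labelled $a$. If $V\to U$ and $U$ is clean, then so is $V$. Call $U$ *critical* if it is clean and $\mathrm{act}(U)=Q$. Call a language *small* if each member $U$ has $\mathrm{act}(U)\sqsubseteq Q$.

Define $e\trianglelefteq f$ to mean that $e\lesssim f$ and that, for every context $C$ over actions and states for which $C[\langle f\rangle]$ is small, if $C[\langle e\rangle]$ has a critical member then so does $C[\langle f\rangle]$.

**Lemma 6.2.** *The relation $\trianglelefteq$ is a precongruence that validates the conditional axioms of POCKA and every instance of the given schemes.*

*Proof.* If $e\lesssim f$ and $C[\langle f\rangle]$ is small, then so is $C[\langle e\rangle]$, by (2) with $Z=U^t$. This gives transitivity. Monotonicity for $\cdot$ and $\parallel$ follows by moving a pomset of the other operand into $C$. The relation contains inclusion of the languages $\langle-\rangle$, and is closed under arbitrary unions on the left. It is therefore monotone for $+$ and $^*$, and validates star induction. On observations it is entailment.

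Let $s\lesssim s'$ be one direction of a scheme, and let $\sigma$ be a substitution. Suppose that $C[\langle\sigma s'\rangle]$ is small and that $C[U]$ is critical, with $U\in\langle\sigma s\rangle$.

Let $U_\uparrow$ consist of the nodes of $U$ that lie at or above a node labelled $a$ in $C[U]$, and let $U_\downarrow$ be the remainder. Then $U_\uparrow$ is an up-set that does not mention $y$. The pomset $Z=U_\downarrow^t\cdot U_\uparrow^t$ is tidy, and $U\to Z$.

Moreover, $C[Z]$ is clean. The states of $C$ have the same actions below them as before. A state of $Z$ that defines $y$ lies in $U_\downarrow^t$, so it is above no $a$ in $Z$. It is above no $a$ in $C$ either, since otherwise $U_\downarrow$ would be empty.

*Case 1: $U$ does not contain both $b_2$ and a node labelled $a$.* Then $\mathrm{act}(Z)=\mathrm{act}(U)$. By (2), some $V\in\langle\sigma s'\rangle$ has $V\to Z$. Thus $C[V]$ is clean and $Q\sqsubseteq\mathrm{act}(C[V])$. By smallness, $C[V]$ is critical.

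*Case 2: $U$ contains $b_2$ and a node labelled $a$.* A node outside the hole is related in the same way to all nodes inside it. Hence $U$ contains $b_1$, and then all the actions of $Q$.

An occurrence of $a$ under a star in $s$ contributes no node to $U$, because repeating that iteration would contradict smallness of $C[\langle\sigma s\rangle]$. Every other occurrence contributes at most one node. So some node labelled $a$ lies in a piece $U_1\in\langle\sigma\xi\rangle$ substituted for a metavariable $\xi$.

Replace that node by $a\parallel c$, obtaining $U_1'$ from $U_1$ and $U'$ from $U$. Let $\sigma'$ agree with $\sigma$, except that $\sigma'\xi=\sigma\xi+U_1'$. Then $U'\in\langle\sigma's\rangle$. Form $Z'$ from $U'$ as we formed $Z$, placing $c$ in the lower part. Again $U'\to Z'$ and $C[Z']$ is clean. In addition,
$$\mathrm{act}(Z')=\bigl((b\cdot c)\parallel b\bigr)\cdot(a\parallel\cdots\parallel a).$$

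The scheme is valid under $\sigma'$, so (2) gives $V'\in\langle\sigma's'\rangle$ with $V'\to Z'$. Delete $c$ from each piece of $V'$ that comes from the summand $U_1'$. This gives $V\in\langle\sigma s'\rangle$, and $C[V]$ is clean. By smallness $V$ contains no $c$. The unique $c$ in $V'$ therefore occurs in a subpomset $a\parallel c$ that was substituted for a single node.

Since $V'\to Z'$, the only possible comparabilities in $\mathrm{act}(V)$ have the form $b<a$. Since $\mathrm{act}(V)\sqsubseteq Q$, one $b$ is below every $a$. By $\mathsf N$-freeness, the other $b$ is below every $a$ or below none. In the first case $c$ would be above both nodes $b$ in $V'$, which is false in $Z'$. Hence $\mathrm{act}(V)=Q$, and $C[V]$ is critical. ∎

*Proof of Theorem 6.1 for two or more variables.* Let $Q'$ be a normal form of $Q$. Then $Q\approx Q'$, so $\langle Q'\rangle$ is small. Also, $Q$ is a critical member of $\langle Q\rangle$.

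Consider a tidy pomset whose actions form $Q$. As $Q$ is disconnected, they all lie in one factor of the third form. The last state of that factor defines $y$ and lies above every $a$. Thus $\langle Q'\rangle$ has no critical member, and $Q\trianglelefteq Q'$ fails. By Lemma 6.2, the equation $Q\equiv Q'$ is not derivable. ∎

## 7 Complexity

We take the signature to be part of the input, with each of $\mathrm{Var}$ and $\mathrm{Val}$ either listed or declared to be $\mathbb N$. The upper bound rests on a summary of pomsets that can be computed compositionally.

**Lemma 7.1.** *Given a term $g$ over a finite signature, one can assign to each non-empty pomset $W$ a relation $R_g(W)$ of size $2^{O(|g|)}$ that determines whether $W\in\mathcal P(g)$. In exponential space, one can compute $R_g$ for a single node, and compute $R_g(W_1\cdot W_2)$ and $R_g(W_1\parallel W_2)$ from $R_g(W_1)$ and $R_g(W_2)$.*

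**Theorem 7.2.** *Each of the problems $\mathcal P(e)=\mathcal P(f)$, $\ e\approx f$ and $\mathcal G(e)=\mathcal G(f)$ is EXPSPACE-complete.*

*Proof.* By Lemma 5.1 and Theorem 5.2, we may work in the window. Let $k=\mathrm{wd}(e)$. Each of the three inclusions fails exactly when there is a witness of width at most $k$, of the following kind:

- for $\mathcal P$, a member of $\mathcal P(e)\setminus\mathcal P(f)$;
- for $\lesssim$, a tidy member of $\mathcal P(e^{[k]})\setminus\mathcal P(f^{[k]})$;
- for $\mathcal G$, a guarded member of $\mathcal P(\top\cdot e)\setminus\mathcal P(\top\cdot f)$.

In the second case, the proof of Theorem 4.5 finds the witness in the normal form of $e$, and Lemma 4.2 translates $\mathcal H$ into $\mathcal P$.

The empty pomset is checked separately. We guess a non-empty witness one sequential factor at a time, storing only its relations for the two terms. A parallel factor is guessed by two recursive calls, each with a smaller bound on the width. For tidy pomsets, each call also returns the set of variables used. For guarded pomsets, it returns the two end states and the relations of the part between them. This information suffices to follow Definitions 4.1 and 2.2. The recursion has depth at most $k$, so the procedure uses exponential space. Savitch's theorem makes it deterministic.

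For hardness, recall that universality of regular expressions with interleaving is EXPSPACE-complete [13]. Given such an expression $r$ over $\Sigma$, read its letters as distinct constant assignments and its interleaving as $\parallel$. The words of $r$ are then the words $w$ with $w\sqsubseteq V$ for some $V\in[\![r]\!]$.

If $r$ is universal, completeness of CKA for $\sqsubseteq$-closed languages [10, 12] gives $\Sigma^*+r\equiv r$. So these two terms are equivalent in all three senses. Conversely, each of the three equivalences implies $\mathcal G(\Sigma^*)\subseteq\mathcal G(r)$. Every word is the sequence of actions of a linear run of $\Sigma^*$, so $r$ is universal by Lemma 3.4(b). ∎

## 8 Discussion

We have axiomatised the largest congruence that is sound for the guarded semantics of POCKA, for all signatures. Along the way, we answered the question of [17] about infinitely many values.

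Our proofs use the completeness theorem of [17]. The splitting relation, and the idea of expanding parallel composition by a linear system, come from Kappé et al. [10]. The use of Petri nets and the source of the lower bound follow Brunet, Pous and Struth [4], who proved that CKA is EXPSPACE-complete. Law (A1) is familiar from NetKAT [1].

Brunet [3] axiomatised observation algebras with infinitely many variables and values, in a language with implication. That work concerns the observations alone, and we claim no novelty for that layer of Theorem 5.2. The frameworks of [9, 15, 16] give completeness for languages closed under prescribed hypotheses. Here the equivalence is given by runs, and the laws had to be found.

Building an environment that forces a chosen behaviour is the method of Brookes [2], whose trace model has been presented algebraically by Dvir et al. [5]. Section 6 is in the tradition of Moller's theorem for CCS [14].

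Two limitations should be kept in mind. First, we decide equality of runs in isolation, but give no calculus for it. No sound congruence can prove that the store buffering test of [17] equals $0$, since that test acquires runs in a suitable context.

Second, guarded pomsets are weaker than sequential consistency, contrary to what is suggested in [17]. Consider
$$\bigl((x\leftarrow1)\cdot(r_0\leftarrow y)\cdot(y\leftarrow1)\bigr)\parallel\bigl((y\leftarrow1)\cdot(r_1\leftarrow x)\cdot(x\leftarrow1)\bigr).$$
Run each thread from $\{x\mapsto0,y\mapsto0\}$. Both end with $x=y=1$, so $\otimes$ combines them into a run with $r_0=r_1=0$. In every interleaving, however, the later of the two reads returns $1$.

This leaves two questions. One is to axiomatise contextual equivalence for sequentially consistent runs. The other is whether finitely many *conditional* axioms can replace (J), which Theorem 6.1 does not exclude.

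## A Proofs about splitting and morphisms

*Proof of Lemma 2.3.* All claims follow by induction on the term. For finiteness, we have
$$\begin{aligned}
\mathrm{Rem}(e+f)&\subseteq\{e+f\}\cup\mathrm{Rem}(e)\cup\mathrm{Rem}(f),\\
\mathrm{Rem}(e\cdot f)&\subseteq\{r\cdot f:r\in\mathrm{Rem}(e)\}\cup\mathrm{Rem}(f),\\
\mathrm{Rem}(e\parallel f)&\subseteq\{r\parallel r':r\in\mathrm{Rem}(e),\ r'\in\mathrm{Rem}(f)\},\\
\mathrm{Rem}(e^*)&\subseteq\{1,e^*\}\cup\{r\cdot e^*:r\in\mathrm{Rem}(e)\}.
\end{aligned}$$
The inequation $l\cdot r\leqq e$ uses exchange in the parallel case, and $e^*\cdot e\cdot e^*\leqq e^*$ for the star. For the last claim, a down-set of a sequential product consists of some initial factors and a down-set of the next factor. A down-set of a parallel composition consists of a down-set of each operand. ∎

*Proof of Lemma 3.3.* We use induction on Definition 2.2. We also prove that the greatest node defines the variables of all nodes. The base cases are immediate. Both operations keep the nodes $u^-$ and $u^+$, and can only extend their labels. This gives (a), (b) and the additional claim.

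For (c), consider $A\diamond B$. If $S$ meets $B$, its least upper bound is that of $S\cap B$ in $B$. Otherwise it is computed in $A$. A disconnected $S$ lies within one operand, so the induction hypothesis applies.

Now consider $A\otimes B$. If $S$ lies within one operand, including the end nodes, its least upper bound is the same node as in that operand. Otherwise $S$ meets both interiors. Its least upper bound is then the greatest node, and the additional claim applies. ∎

*Proof of Lemma 3.4.* (a) The set of total surjective images of $[\![\mathrm{pad}(e)]\!]$ contains the instances and is closed under $\sqsubseteq$ and contraction. It therefore contains $\mathcal P(e)$.

Conversely, let $\varphi:V\to W$ be total and surjective. Relabel each test node of $V$ by the label of its image, obtaining an instance $V'$. Replace each state node of $W$ by a chain that enumerates its preimage along a linear extension of $V$, obtaining $W'$. Then $W'\sqsubseteq V'$, and $W$ arises from $W'$ by contractions.

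(b) By (a), $\mathcal P(\top\cdot e)\subseteq\mathcal H(\top\cdot e)=\mathcal H(e)$. For the converse, let $\varphi:V\to W$ with $V\in[\![e]\!]$ and $W$ guarded.

We first make $\varphi$ total. For an unmapped node $t$, let $S$ be the set of images of the mapped nodes below $t$. Send $t$ to the least state node that is an upper bound of $S$. Such a node exists by Lemma 3.3(a,c), and it satisfies the label of $t$ because $\emptyset$ does. If $t<s$ and $s$ was mapped, then $\varphi(s)$ is an upper bound of $S$. If $s$ is an action, so is $\varphi(s)^-$. The extended map is therefore monotone.

Next, replace each action node $t$ of $V$ by $\top\cdot t\cdot\top$, and send the new nodes to $\varphi(t)^-$ and $\varphi(t)^+$. This preserves monotonicity. Indeed, whatever is strictly below an action $u$ in $W$ is at most $u^-$, and dually; in particular, actions $u<u'$ satisfy $u^+\le u'^-$. Finally, prefix a node $\top$ and send it to the least node of $W$. The result is a total morphism from a member of $[\![\mathrm{pad}(\top\cdot e)]\!]$, and it is surjective by Lemma 3.3(a).

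If $V$ is non-empty, the final prefix is not needed. In that case either $W$ is a single state, or its least node is $u^-$ for a minimal action $u$. This justifies the remark after Definition 3.1. ∎

## B Proofs about complexity

*Proof of Lemma 7.1.* We use the standard translation of $\mathrm{pad}(g)$ into a safe Petri net of linear size [4]. Each subterm has an entry place and an exit place, and each letter is a visible transition. Silent transitions implement $+$, $\cdot$ and $^*$, and a silent fork and join implement $\parallel$. The visible pomsets of the processes from the entry marking to the exit marking are exactly the members of $[\![\mathrm{pad}(g)]\!]$.

A *configuration* is a subset of a reachable marking. Firing a transition takes configurations to configurations. Let $R(W)$ relate $M$ to $M'$ if some process from $M$ to $M'$ has a visible pomset with a total surjective morphism to $W$. By Lemma 3.4(a), this relation determines whether $W\in\mathcal P(g)$. Let $R_0$ be reachability by silent transitions.

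For an action $a$, the relation $R(a)$ describes the firing sequences whose only visible transition is labelled $a$. For a state $\alpha$, the relation $R(\alpha)$ describes those with at least one visible transition, all of which are observations true in $\alpha$. Satisfaction is decidable in polynomial space by recursion on the observation. So these relations can be computed by searching the graph of configurations.

We claim that
$$R(W_1\cdot W_2)=R(W_1)\,;R(W_2),\qquad R(W_1\parallel W_2)=R_0\,;\bigl(R(W_1)\uplus R(W_2)\bigr)\,;R_0.$$
Here the middle relation consists of the pairs of configurations $(M_1\uplus M_2,\ M_1'\uplus M_2')$ with $(M_i,M_i')\in R(W_i)$.

The inclusions from right to left follow by concatenating or juxtaposing processes. A silent prefix or suffix adds no order between visible events.

Given a process for $W_1\cdot W_2$, cut it after the downward closure of the events sent into $W_1$. By monotonicity, this closure contains no event sent into $W_2$. This gives the first equation.

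Given a process for $W_1\parallel W_2$, assign to each event the set of those $i\in\{1,2\}$ for which some visible event at or below it is sent into $W_i$. The events of class $\emptyset$ form a silent prefix. By monotonicity, those of class $\{1,2\}$ form a silent suffix. The classes $\{1\}$ and $\{2\}$ are causally independent. In the marking reached after the prefix, let $M_1$ be the tokens consumed by class $\{1\}$, and let $M_2$ be the rest. The two classes form processes from $M_1$ and $M_2$ for $W_1$ and $W_2$, which gives the second equation.

There are $2^{O(|g|)}$ configurations, so both operations can be computed in exponential space. ∎
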